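\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pds}{p_{\mathit d}sin}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathrm{M}}

\begin{document}

\title{High-Dimensional Menger-Type Curvatures without Ahlfors Regularity:\\
Optimal Bounds by Jones-Type Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lerman and Whitehouse bounded the Menger-type curvature of a $d$-dimensional Ahlfors regular measure on a Hilbert space by its Jones-type flatness. We show that when $d\geq2$ their inequality holds, with no additive term, for every measure satisfying the upper regularity bound alone, and that when $d=1$ it does not. The same is true for the direct generalization of the Menger curvature, whose control by flatness they left open even for regular measures. For both curvatures we find the largest power of the density by which the flatness may be weighted. For arbitrary measures and every $d\geq1$ we determine the optimal error term in the inequality of Lerman and Whitehouse. All constants depend only on $d$.
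\end{abstract}

\section{Introduction}

We determine how much of the Ahlfors regularity of a measure is needed to bound its Menger-type curvature by its multiscale least squares errors, and what must be paid when no regularity is available.

Throughout, $H$ is a real separable Hilbert space, $1\leq d<\dim(H)$ is an integer, and $\mu$ is a Borel measure on $H$, finite unless stated otherwise. We put
$$
\Theta(x,t)=\frac{\mu(B(x,t))}{t^d},\qquad M\mu(x)=\sup_{t>0}\Theta(x,t),\qquad A_\mu=\sup_{x\in H}M\mu(x).
$$
The condition $A_\mu<\infty$ is the upper half of $d$-regularity. The lower half asks that $\Theta$ be bounded below on the support of $\mu$, at all scales up to its diameter.

For a simplex $X=(x_0,\ldots,x_{d+1})\in H^{d+2}$ let $\MM(X)$ be the volume of the parallelotope spanned by the vectors $x_k-x_0$, and let $\pds_{x_i}(X)=\MM(X)/\prod_{k\neq i}\|x_k-x_i\|$ be its polar sine at $x_i$. The \emph{Menger-type curvature} and the \emph{direct curvature} of~\cite{LW1} are given by
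$$
c_d^2(X)=\frac{1}{d+2}\sum_{i=0}^{d+1}\frac{\pds^2_{x_i}(X)}{\diam(X)^{d(d+1)}}
\qquad\text{and}\qquad
c_*(X)=\frac{\MM(X)}{\prod_{i<k}\|x_i-x_k\|}.
$$
Both are set to zero if two vertices coincide. Clearly $c_d\leq c_*$, and when $d=1$ the function $2c_*$ is the classical Menger curvature. We write $c_d^2(\mu)$ and $c_*^2(\mu)$ for the integrals of $c_d^2$ and $c_*^2$ against $\mu^{d+2}$.

The least squares errors are normalized as in~\cite{LW1}, and for $a\geq0$ we form a weighted Jones-type flatness:
$$
\beta_2^2(x,t)=\inf_{d\text{-planes }L}\int_{B(x,t)}\Big(\frac{\dist(y,L)}{2t}\Big)^2\frac{\di\mu(y)}{\mu(B(x,t))},
\qquad
J^{(a)}(\mu)=\int_0^\infty\!\!\int\Theta^a\beta_2^2\di\mu\,\frac{\di t}{t}.
$$
The main theorem of~\cite{LW1}, in the form given in~\cite[Theorem~1.2]{LW2}, states that a $d$-regular measure satisfies
\begin{equation}\label{eq:LW}
c_d^2(\mu|_B)\leq C\int_0^{\diam(6B)}\!\!\int_{6B}\beta_2^2(x,t)\di\mu(x)\frac{\di t}{t}\quad\text{for all balls }B,
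\end{equation}
with $C$ depending on $d$ and on both regularity bounds. Its proof inserts auxiliary points of the support at all intermediate scales, and therefore relies on the lower bound. Our first result removes that hypothesis.

\begin{theorem}\label{thm:growth}
If $d\geq2$, then there is $C=C(d)$ such that every $\mu$ with $A_\mu<\infty$ satisfies
\begin{align}
c_d^2(\mu)&\leq C\,A_\mu^{2/d}\,J^{(d+1-2/d)}(\mu),\label{eq:main-cd}\\
c_*^2(\mu)&\leq C\,A_\mu^{d-1+2/d}\,J^{(2-2/d)}(\mu).\label{eq:main-direct}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:local}
If $d\geq2$ and $\mu$ is a possibly infinite measure with $A_\mu<\infty$, then for all balls $B$
$$
c_d^2(\mu|_B)\leq c_*^2(\mu|_B)\leq C(d)\,A_\mu^{d+1}\int_0^{2\diam(B)}\!\!\int_B\beta_2^2(x,t)\di\mu(x)\frac{\di t}{t}.
$$
\end{corollary}

For $d\geq2$ the corollary contains equation~\eqref{eq:LW}. It also gives the bound on $c_*$ left open in~\cite[Remark~8.2]{LW1}. Combined with~\cite[Theorem~1.3]{LW2} and the theorem of David and Semmes~\cite{DS}, it shows that a $d$-regular measure is uniformly rectifiable if and only if $c_*^2(\mu|_B)\leq C\mu(B)$ for the balls centered on its support.

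We next drop the upper bound too, and allow $d=1$. An error term then appears, which we express through
$$
D(\mu)=\int(M\mu)^{d+1}\di\mu
\qquad\text{and}\qquad
\omega_d(\Lambda)=\begin{cases}\Lambda^{-1}\log\Lambda,&\text{if }d=1;\\ \Lambda^{-d(d+1)/2},&\text{if }d\geq2.\end{cases}
$$

\begin{theorem}\label{thm:general}
For every $d\geq1$ there is $C=C(d)$ such that all finite Borel measures $\mu$ on $H$ satisfy
$$
c_d^2(\mu)\leq C\big(\Lambda\,J^{(d+1)}(\mu)+\omega_d(\Lambda)\,D(\mu)\big)\quad\text{for all }\Lambda\geq2.
$$
\end{theorem}

From now on we abbreviate $J=J^{(d+1)}(\mu)$ and $D=D(\mu)$. When they are positive and finite, optimizing in $\Lambda$ gives
$$
c_1^2(\mu)\lesssim J+\sqrt{JD\log(2+D/J)},\qquad
c_d^2(\mu)\lesssim J+J^{1-s}D^{s}\quad\Big(d\geq2,\ s=\frac{2}{d^2+d+2}\Big).
$$
Both theorems are optimal, including the restriction on $d$ in the first and the logarithm in the second.

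\begin{proposition}\label{prop:sharp}
The following hold in the class of compactly supported measures on $\RR^{d+1}$ with $A_\mu\leq1$.
\begin{enumerate}
\item[(i)] If $d\geq2$, then $c_d^2/J^{(a)}$ is unbounded for $a>d+1-2/d$, and $c_*^2/J^{(a)}$ is unbounded for $a>2-2/d$.
\item[(ii)] If $d=1$, then $c_1^2/J^{(a)}$ is unbounded for every $a\geq0$.
\item[(iii)] If $d\geq1$, $\Lambda\geq2$, and $c_d^2\leq\Lambda J+\omega D$ throughout the class, then $\omega\geq c\,\omega_d(\Lambda)$, where $c=c(d)>0$.
\end{enumerate}
\end{proposition}

The case $d=1$ of equation~\eqref{eq:LW} goes back to Jones (see~\cite[Theorem~31]{Paj} for the version with $\beta_\infty$ numbers). Without lower regularity, the closest earlier result is due to Azzam and Tolsa~\cite[Theorem~1.4]{AT}. For planar measures with $d=1$ and $A_\mu\leq1$, they showed that $c_*^2(\mu)+\mu(\RR^2)$ is comparable to $J+\mu(\RR^2)$. Since $D\leq\mu(\RR^2)$ in that case, Theorem~\ref{thm:general} replaces the additive term in their upper bound for the curvature by one that vanishes with $J$. Kolasi\'nski~\cite{Kol} obtained a bound by $J$, for arbitrary Radon measures on $\RR^n$, for the curvature formed from the minimal height and the diameter of a simplex. That integrand has no short edges in its denominator, and by Proposition~\ref{prop:sharp} his inequality is false for $c_d$. Bounds in the opposite direction appear in~\cite{LW2,Meu,Goe}. We do not study those here, and we do not prove an analog of Theorem~\ref{thm:general} for $c_*$ when $d\geq2$.

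Our approach is to bound both curvatures by the angles that chords make with a plane. The main step for Theorem~\ref{thm:growth} controls these angles by the distances to the plane, in the spirit of Allard's inequality between tilt and height~\cite{All}. This step is elementary when $d\geq3$. When $d=2$ the elementary estimate diverges logarithmically, and we repair it by changing the plane at suitable small scales. For Theorem~\ref{thm:general} we count the large oscillations of the density, using the Reifenberg theorem of Edelen, Naber and Valtorta~\cite{ENV}. That theorem is the only nonelementary result we need. We take two ideas from~\cite{AT}: little mass can pass to a much lower density while the flatness is small, and a ball concentrated near a $(d-1)$-plane contains balls of much higher density.

\subsection{Organization of the Paper}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:chords} passes from simplices to chords. Sections~\ref{sec:red1} and~\ref{sec:red2} reduce each theorem to one proposition. These propositions are proved in Sections~\ref{sec:tilt} and~\ref{sec:cross}. Section~\ref{sec:examples} contains the examples, and the appendix proves two lemmas of linear algebra.

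\section{Basic Notation and Definitions}\label{sec:notation}

The constants $c,C>0$, and those implicit in $\lesssim$ and $\approx$, depend only on $d$ (and on $a$ in estimates of $J^{(a)}$). Balls are closed. For a plane $L$ we let $\pi_L$ be the orthogonal projection onto the space of vectors normal to $L$, and we put
$$
h_L(x)=\dist(x,L),\qquad s_L(x,y)=\frac{\|\pi_L(x-y)\|}{\|x-y\|},\qquad s_L(x,x)=0.
$$
Note that $\|\pi_L(x-y)\|\leq h_L(x)+h_L(y)$, and that $s_L$ is unchanged when $L$ is translated. The \emph{height} and the \emph{tilt} of $\mu$ in a ball $B$ are
$$
E(B,L)=\int_Bh_L^2\di\mu,\qquad T(B,L)=\int_B\int_Bs_L^2\di\mu\di\mu.
$$
Planes have dimension $d$ unless stated otherwise. Every infimum or supremum over planes below may be taken over a countable dense family, so the resulting functions are measurable.

For $j\in\ZZ$ we write $B_j(x)=B(x,2^j)$ and
$$
m_j(x)=\mu(B_j(x)),\quad \theta_j=2^{-jd}m_j,\quad \gamma_j=2^{-jd}\theta_j^d,\quad
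b_j(x)=2^{-j(d+2)}\inf_LE(B_j(x),L).
$$
Mass and height increase with the radius, and hence
\begin{equation}\label{eq:dyadic}
J^{(a)}(\mu)\approx\sum_j\int\theta_j^{a-1}b_j\di\mu\qquad\text{for }a\geq1.
\end{equation}

By separability, $m_j>0$ almost everywhere. The next three facts serve in place of covering lemmas. The first is Fubini's Theorem, for $f\geq0$, and the others follow from the inclusion $B_j(x)\subseteq B_{j+1}(z)$ for $\|x-z\|\leq2^j$:
\begin{gather}
\int f\di\mu=\int\int_{B_j(z)}\frac{f(x)}{m_j(x)}\di\mu(x)\di\mu(z),\label{eq:average}\\
\int_{B_j(z)}\frac{\di\mu(x)}{m_{j+1}(x)}\leq1,\label{eq:overlap}\\
\frac{\gamma_j(x)}{m_j(x)}=2^{-2jd}\theta_j(x)^{d-1}\lesssim2^{-2jd}\theta_{j+1}(z)^{d-1}\quad\text{for }x\in B_j(z).\label{eq:weight}
\end{gather}
We also record that
\begin{equation}\label{eq:minsum}
\sum_{r\in2^{\ZZ}}\min(r^d,m)\,r^{-2}\lesssim m^{1-2/d}\qquad\text{for }d\geq3,\ m\geq0.
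\end{equation}

\section{Simplices, Chords, and Tilt}\label{sec:chords}

The following two lemmas are proved in the appendix.

\begin{lemma}\label{lem:volume}
Let $X\in H^{d+2}$, and let $0\leq p(k)<k$ for $1\leq k\leq d+1$. Then for every plane $L$
$$
\MM(X)\leq\prod_{k=1}^{d+1}\|x_k-x_{p(k)}\|\cdot\sum_{k=1}^{d+1}s_L(x_k,x_{p(k)}).
$$
\end{lemma}

\begin{lemma}\label{lem:planes}
For any planes $L$ and $L'$ there are $\alpha\in[0,1]$ and a unit vector $e$ parallel to $L'$ such that for all $v\in H$
$$
\|\pi_Lv\|\leq\alpha\|v\|+\|\pi_{L'}v\|\qquad\text{and}\qquad\alpha|\langle v,e\rangle|\leq\|\pi_Lv\|+\|\pi_{L'}v\|.
$$
\end{lemma}

As in the geometric multipoles of~\cite{LW1}, we assign one plane to each scale and location. Here the plane serves all simplices of that diameter, however poorly scaled.

\begin{lemma}\label{lem:decomp}
For every $\mu$,
\begin{equation}\label{eq:decomp}
c_d^2(\mu)\lesssim\sum_j\int\bigg(\inf_L\int_{B_j(z)}\frac{\gamma_j(x)}{m_j(x)}\int_{B_{j-1}(x)}s_L^2(x,y)\di\mu(y)\di\mu(x)\bigg)\di\mu(z).
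\end{equation}
\end{lemma}

\begin{proof}
By symmetry, $c_d^2(\mu)$ is the integral of $\pds_{x_0}^2(X)/\diam(X)^{d(d+1)}$. Restrict it to the simplices with $2^{j-2}<\diam(X)\leq2^{j-1}$, and apply equation~\eqref{eq:average} in the variable $x_0$. Fix $z$ and any plane $L$. Lemma~\ref{lem:volume} with $p\equiv0$ gives $\pds_{x_0}^2(X)\lesssim\sum_ks_L^2(x_0,x_k)$. In the $k$th term, the $d$ vertices other than $x_0$ and $x_k$ contribute at most $m_j(x_0)^d$. Since $2^{-jd(d+1)}m_j^d=\gamma_j$, the lemma follows.
\end{proof}

\section{Reduction of Theorem~\ref{thm:growth}}\label{sec:red1}

Both sides of equations~\eqref{eq:main-cd} and~\eqref{eq:main-direct} are homogeneous of degree $d+2$ in $\mu$, so we may assume that $A_\mu=1$. When $d=2$ we use the remainder
$$
R_j(z)=\sum_{i\leq j}2^{i+j}\int_{B_{j+1}(z)}\theta_ib_i\di\mu.
$$
Fubini's Theorem and the bound $m_{j+1}\leq4^{j+1}$ give
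\begin{equation}\label{eq:Rsum}
\sum_j2^{-4j}\int R_j\di\mu\leq4\sum_j\sum_{i\leq j}2^{i-j}\int\theta_ib_i\di\mu\lesssim J^{(2)}(\mu).
\end{equation}
In the same way, if $i\leq j$ and $B_{i+1}(w)\subseteq B_{j+1}(z)$ for all $w$ in a Borel set $W$, then
\begin{equation}\label{eq:Rlocal}
4^{-i}\int_WR_i\di\mu\leq4\cdot2^{i-j}R_j(z).
\end{equation}

The theorem rests on the following inequality between tilt and height.

\begin{proposition}\label{prop:tilt}
If $A_\mu\leq1$, $B=B_j(z)$, and $L$ is any plane, then
$$
T(B,L)\lesssim\begin{cases}\mu(B)^{1-2/d}\,E(B,L),&\text{if }d\geq3;\\ E(B,L)+R_j(z),&\text{if }d=2.\end{cases}
$$
\end{proposition}

\subsection{The Menger-Type Curvature}
Equations~\eqref{eq:decomp} and~\eqref{eq:weight} give, after a shift of the index,
$$
c_d^2(\mu)\lesssim\sum_j2^{-2jd}\int\theta_j(z)^{d-1}\inf_LT(B_j(z),L)\di\mu(z).
$$
For $d\geq3$, Proposition~\ref{prop:tilt} bounds this by a multiple of $\sum_j\int\theta_j^{d-2/d}b_j\di\mu$. For $d=2$ we get the same sum together with a remainder, to which equation~\eqref{eq:Rsum} applies since $\theta_j\leq1$. By equation~\eqref{eq:dyadic}, this proves equation~\eqref{eq:main-cd}.

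\subsection{The Direct Curvature}
We use the standard farthest-point ordering. Call a simplex with distinct vertices \emph{ordered} if $\|x_0-x_1\|=\diam(X)$ and each $x_k$ is farthest from $\{x_0,\ldots,x_{k-1}\}$ among $x_k,\ldots,x_{d+1}$. Every simplex with distinct vertices has an ordered permutation. Let $x_{p(k)}$ be a nearest predecessor of $x_k$, and let $\delta_k=\|x_k-x_{p(k)}\|$. Then $\delta_1\geq\cdots\geq\delta_{d+1}$, and $x_0,\ldots,x_n$ are $\delta_n$-separated. If $1\leq n<k$, at most one of these points is at distance less than $\delta_n/2$ from $x_k$. Thus
\begin{equation}\label{eq:nth}
\text{the $n$th largest distance from $x_k$ to a predecessor is at least }\delta_n/2.
\end{equation}

Let $S_j$ be the set of ordered simplices with $2^{j-3}<\delta_1\leq2^{j-2}$. By equation~\eqref{eq:average},
$$
c_*^2(\mu)\lesssim\sum_j\int I_j\di\mu,\qquad\text{where}\quad
I_j(z)=\int_{\{X\in S_j:\ x_0\in B_{j-1}(z)\}}\frac{c_*^2(X)}{m_{j-1}(x_0)}\di\mu^{d+2}(X).
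$$
Fix $j$, $z$ and a plane $L$. In this integral all vertices lie in $B=B_j(z)$. For each $q$ they also lie in $B_{j-2}(x_q)$, and $m_{j-2}(x_q)\leq m_{j-1}(x_0)$. Consequently, while one vertex is held fixed, the denominator cancels the mass produced by integrating any one other vertex.

\medskip\noindent\emph{Case 1: $d\geq3$.}
By equation~\eqref{eq:nth}, $\prod_{i<k}\|x_k-x_i\|\gtrsim\delta_1\cdots\delta_k$ for each $k$. Lemma~\ref{lem:volume} then gives
$$
c_*^2(X)\lesssim\delta_{d+1}^{-2}\prod_{k=1}^{d+1}\delta_k^{-2(d+1-k)}\cdot\sum_{q=0}^{d+1}h_L^2(x_q).
$$
Fix $q$, the map $p$, and powers of two $r_k$ with $r_k/2<\delta_k\leq r_k$. The edges $\{k,p(k)\}$ form a tree. We integrate all vertices but $x_q$, removing one leaf at a time. The edge $k=1$ is paid for by the denominator, the edge $k=2$ contributes at most $\min(r_2^d,\mu(B))$, and each edge $k\geq3$ contributes at most $r_k^d$. Hence
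$$
I_j(z)\lesssim2^{-2jd}E(B,L)\sum_{r_2\geq\cdots\geq r_{d+1}}\frac{\min(r_2^d,\mu(B))}{r_2^{2(d-1)}}\;r_{d+1}^{-2}\prod_{k=3}^{d+1}r_k^{2k-d-2}.
$$
For $1\leq n\leq d-1$, the exponents of the last $n$ variables add up to $n(d+1-n)-2\geq d-2>0$. We can therefore sum over $r_{d+1},\ldots,r_3$ in turn, obtaining at most $Cr_2^{2(d-1)-2}$. Equation~\eqref{eq:minsum} handles the sum over $r_2$. Taking the infimum over $L$, we find $I_j\lesssim\theta_j^{1-2/d}b_j$, which proves equation~\eqref{eq:main-direct}.

\medskip\noindent\emph{Case 2: $d=2$.}
List the predecessors of $x_3$ by increasing distance from $x_3$, starting with $x_{p(3)}$, and let $w$ be the second. We split the integral according to this list and to $p(2)$. By equation~\eqref{eq:nth} and Lemma~\ref{lem:volume}, $\|x_3-w\|\geq\delta_2/2$ and
$$
c_*^2(X)\lesssim\frac{2^{-4j}}{\|x_3-w\|^2}\sum_{k=1}^3s_L^2(x_k,x_{p(k)}).
$$
In the terms $k=1,2$ we integrate $x_3$ first. It lies within $\delta_2$ of one of its predecessors, so the integral of $\|x_3-w\|^{-2}$ is at most $12$. The denominator pays for the remaining vertex outside the chord. These terms thus contribute at most $C2^{-4j}T(B,L)$ to $I_j(z)$.

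In the term $k=3$ the denominator pays for the last vertex of the list. If $2^{i-2}<\|x_3-w\|\leq2^{i-1}$, then $i<j$ and $x_3,x_{p(3)}\in B_i(w)$. The contribution is therefore at most
$$
C2^{-4j}\sum_{i<j}4^{-i}\int_BT(B_i(w),L)\di\mu(w).
$$
Proposition~\ref{prop:tilt}, applied to the translate of $L$ through $w$, gives
$$
T(B_i(w),L)\lesssim\int_{B_i(w)}\|x-w\|^2s_L^2(x,w)\di\mu(x)+R_i(w).
$$
We sum over $i$, using equation~\eqref{eq:Rlocal} for the last term, and then apply Proposition~\ref{prop:tilt} once more:
$$
2^{4j}I_j(z)\lesssim T(B_{j+1}(z),L)+R_j(z)\lesssim E(B_{j+1}(z),L)+R_{j+1}(z).
$$
Taking the infimum over $L$ and using equation~\eqref{eq:Rsum}, we obtain $c_*^2(\mu)\lesssim J^{(1)}(\mu)+J^{(2)}(\mu)\leq2J^{(1)}(\mu)$. This is equation~\eqref{eq:main-direct} for $d=2$.

\subsection{Proof of Corollary~\ref{cor:local}}
Apply equation~\eqref{eq:main-direct} to $\mu|_B$. Since $2-2/d\geq1$,
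$$
c_*^2(\mu|_B)\lesssim A_\mu^d\int_B\int_0^\infty\Big(t^{-d-2}\inf_L\int_{B\cap B(x,t)}h_L^2\di\mu\Big)\frac{\di t}{t}\di\mu(x).
$$
The infimum is constant for $t\geq\diam(B)$, so the range $t\geq2\diam(B)$ contributes no more than the range $\diam(B)\leq t\leq2\diam(B)$. Finally, the expression in parentheses is at most $4A_\mu\beta_2^2(x,t)$.\qed

\section{Reduction of Theorem~\ref{thm:general}}\label{sec:red2}

Now $\mu$ is any finite measure and $d\geq1$. We measure the tilt seen from $x$ at scale $2^i$ by
$$
\sigma_i(x,L)=4^{-i}\int_{B_i(x)}\|\pi_L(y-x)\|^2\di\mu(y)\leq m_i(x).
$$
Summing geometric series, we have
\begin{equation}\label{eq:sigma}
\frac14\int_{B_{j-1}(x)}s_L^2(x,y)\di\mu(y)\leq\sum_{i<j}\sigma_i(x,L)\leq\frac43\,m_j(x).
\end{equation}
The next proposition says that $\sigma_i$ decays toward small scales, up to an error that does not depend on the plane.

\begin{proposition}\label{prop:decay}
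There is an integer $\ell=\ell(d)\geq1$ such that the functions
$$
g_i(x)=\sup_L\big(\sigma_i(x,L)-\tfrac12\sigma_{i+\ell}(x,L)\big)_+
$$
satisfy $\sum_i\int g_i\,\gamma_{i+k}\di\mu\lesssim(k+1)2^{-kd}(J+D)$ for all $k\geq0$.
\end{proposition}

To deduce the theorem, we may assume that $\Lambda=4^p$ for an integer $p\geq\ell$. Call an index $i<j$ \emph{shallow} for $(x,j)$ if
$$
\sum_{n=i+1}^j4^{j-n}m_n(x)\leq\Lambda\,m_j(x),
$$
and \emph{deep} otherwise. The terms with $n>j-p$ add up to at most $\Lambda m_j(x)/3$. Hence a deep index satisfies $i<j-p$ and
\begin{equation}\label{eq:deep}
m_j(x)\leq\frac32\sum_{n=i+1}^{j-p}4^{j-p-n}m_n(x).
\end{equation}
For deep $i$ we use $\sigma_i\leq\frac12\sigma_{i+\ell}+g_i$. Since $i+\ell<j$ and the sum in equation~\eqref{eq:sigma} is finite, we can absorb the first terms and get
\begin{equation}\label{eq:split}
\sum_{i<j}\sigma_i(x,L)\leq2\sum_{i\text{ shallow}}\sigma_i(x,L)+2\sum_{i\text{ deep}}g_i(x).
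\end{equation}
We insert equations~\eqref{eq:sigma} and~\eqref{eq:split} into equation~\eqref{eq:decomp}. The deep part is independent of $L$, so the infimum acts only on the shallow part.

\subsection{Shallow Scales}
Fix $j$, $z$ and $L$, and put $U=4^{1-j}\Lambda\,m_{j+1}(z)$. If $x\in B_j(z)$ and $i$ is shallow for $(x,j)$, then
\begin{equation}\label{eq:U}
\sum_{n=i}^{j-1}4^{-n}m_{n+1}(x)\leq U.
\end{equation}
In particular, $\sum_{i\text{ shallow}}4^{-i}m_i(x)\leq U$.

We need the same bound from the other end of the chord. Fix $y$, and let $Y_i$ be the set of $x\in B_j(z)\cap B_i(y)$ for which $i$ is shallow. If $x\in Y_i$, then $Y_n\subseteq B_{n+1}(x)$ for $i\leq n<j$. Equation~\eqref{eq:U} thus gives $\sum_{n=i}^{j-1}4^{-n}\mu(Y_n)\leq U$ whenever $Y_i\neq\emptyset$, and so $\sum_{n<j}4^{-n}\mu(Y_n)\leq U$.

Since $\|\pi_L(y-x)\|^2\leq2h_L^2(x)+2h_L^2(y)$, these two bounds yield
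$$
\int_{B_j(z)}\sum_{i\text{ shallow}}\sigma_i(x,L)\di\mu(x)\leq4U\,E(B_{j+1}(z),L).
$$
By equation~\eqref{eq:weight}, the shallow part contributes to equation~\eqref{eq:decomp} at most
$$
C\Lambda\sum_j\int\theta_{j+1}^d\,b_{j+1}\di\mu\lesssim\Lambda J.
$$

\subsection{Deep Scales}
By equation~\eqref{eq:average}, the deep part contributes at most $C\sum_i\int g_i\Gamma_i\di\mu$, where $\Gamma_i(x)$ is the sum of $\gamma_j(x)$ over those $j$ for which $i$ is deep for $(x,j)$. Since $\gamma_j^{1/d}=2^{-j(d+1)}m_j$, equation~\eqref{eq:deep} reads
\begin{equation}\label{eq:conv}
\gamma_j^{1/d}\leq\frac32\,2^{-p(d+1)}\sum_{n=i+1}^{j-p}2^{-(d-1)(j-p-n)}\gamma_n^{1/d}.
\end{equation}
If $d\geq2$, the kernel is summable, and Young's convolution inequality gives
$$
\Gamma_i\lesssim\Lambda^{-d(d+1)/2}\sum_{k\geq1}\gamma_{i+k}.
$$
If $d=1$, we use equation~\eqref{eq:conv} only for $j\leq i+4p$, and get
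$$
\Gamma_i\leq\frac{6p}{\Lambda}\sum_{k\geq1}\gamma_{i+k}+\sum_{k>4p}\gamma_{i+k}.
$$
In both cases Proposition~\ref{prop:decay} bounds the deep part by $C\omega_d(\Lambda)(J+D)$. As $\omega_d(\Lambda)\leq\Lambda$, Theorem~\ref{thm:general} follows.

\section{Proof of Proposition~\ref{prop:tilt} via Changes of Plane}\label{sec:tilt}

If $d\geq3$, then by symmetry and equation~\eqref{eq:minsum}
$$
T(B,L)\leq4\int_Bh_L^2(x)\int_B\frac{\di\mu(y)}{\|x-y\|^2}\di\mu(x)\lesssim\mu(B)^{1-2/d}E(B,L).
$$
For the rest of this section $d=2$ and $A_\mu\leq1$. The inner integral above may now be infinite.

\subsection{The Cost of Changing the Plane}
Points close to two different planes lie near a line, and there the integral converges.

\begin{lemma}\label{lem:strip}
Let $L$, $L'$ and $\alpha$ be as in Lemma~\ref{lem:planes}. Put $\varphi=\min(\alpha,s_L)^2$ and $\rho=\max(h_L,h_{L'})$. Then $s_L^2\leq2s_{L'}^2+2\varphi$, and
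$$
\int_{\{y:\ \rho(y)\leq\rho(x)\}}\varphi(x,y)\di\mu(y)\lesssim\rho(x)^2\quad\text{for all }x\in H.
$$
\end{lemma}

\begin{proof}
The first claim follows from $s_L\leq\alpha+s_{L'}$. For the second, write $r=\rho(x)$. We may assume that $\alpha,r>0$, since otherwise the integrand vanishes. If $\rho(y)\leq r$ and $v=y-x$, then $\|\pi_Lv\|\leq2r$ and $\|\pi_{L'}v\|\leq2r$, so $|\langle v,e\rangle|\leq4r/\alpha$. Thus $y$ is within $\eta=6r/\alpha$ of the line through $x$ that is parallel to $L'$ and orthogonal to $e$. For $n\geq0$, the points of this tube in $B(x,2^n\eta)$ are covered by $C2^n$ balls of radius $2\eta$, and so have mass at most $C2^n\eta^2$. Since $\varphi\leq\min(\alpha^2,4r^2/\|v\|^2)$, the integral is at most
$$
\alpha^2\eta^2+C\sum_{n\geq1}\frac{r^2}{4^n\eta^2}\,2^n\eta^2\lesssim r^2.\qedhere
$$
\end{proof}

\subsection{Induction on the Scale}
Fix $\delta>0$, and let $T_\delta$ be the part of $T$ coming from chords longer than $\delta$. We prove by induction on $j$ that
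\begin{equation}\label{eq:induct}
T_\delta(B_j(z),L)\leq C_*\big(E(B_j(z),L)+R_j(z)\big)\quad\text{for all }z\text{ and }L,
\end{equation}
where $C_*\geq1$ is an absolute constant. Letting $\delta\to0$ then proves the proposition.

The left side vanishes if $2^{j+1}\leq\delta$. Assume the inequality at all scales below $j$. Dilating $H$ by a power of two $t$ and multiplying the measure by $t^2$ preserves $A_\mu$ and multiplies tilt, height and remainder by $t^4$. We may therefore take $j=0$. Put $B=B_0(z)$, and let $k_0\geq3$ be an integer. The constants $C$ below depend on neither $k_0$ nor $C_*$.

By symmetry, at the cost of a factor $2$ we consider only pairs with $h_L(y)\leq h_L(x)$. For $x\in B$ let $k(x)$ be the least $k\geq k_0$ with $\theta_{-k}(x)\geq k^{-2}$, or $\infty$ if there is none. For fixed $x$, the pairs with $\|x-y\|>2^{-k(x)}$ contribute at most
\begin{equation}\label{eq:long}
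4h_L^2(x)\int_{2^{-k(x)}<\|x-y\|\leq2}\frac{\di\mu(y)}{\|x-y\|^2}
\leq16h_L^2(x)\sum_{-1\leq k<k(x)}\theta_{-k}(x)\leq16(k_0+2)h_L^2(x).
\end{equation}

It remains to treat the sets $F_k=\{x\in B:k(x)=k\}$ with $k_0\leq k<\infty$. For $x\in F_k$ let $G(x)$ be the integral of $s_L^2(x,y)$ over those $y$ with $\delta<\|x-y\|\leq2^{-k}$ and $h_L(y)\leq h_L(x)$. Fix a point $w$ and a plane $L'$, and put $F=F_k\cap B_{-k}(w)$ and $B'=B_{1-k}(w)$. We claim that
\begin{equation}\label{eq:change}
\int_F\frac{G}{m_{-k}}\di\mu\leq C\int_F\frac{h_L^2}{m_{-k}}\di\mu+Ck^24^k\big(T_\delta(B',L')+E(B',L')\big).
\end{equation}
Indeed, the pairs involved lie in $B'\times B'$, and $1/m_{-k}\leq k^24^k$ on $F$. Apply Lemma~\ref{lem:strip}. The term $s_{L'}^2$ produces $T_\delta(B',L')$. Where $\rho(y)\leq\rho(x)$, we integrate $\varphi$ first in $y$ and get at most $C(h_L^2(x)+h_{L'}^2(x))$. Where $\rho(y)>\rho(x)$, the condition $h_L(y)\leq h_L(x)$ forces $\rho(y)=h_{L'}(y)$. There we integrate the symmetric function $\varphi$ first in $x$ and get at most $Ch_{L'}^2(y)$. This proves the claim.

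By the induction hypothesis, the infimum over $L'$ of the last term of equation~\eqref{eq:change} is at most
\begin{equation}\label{eq:rest}
CC_*k^24^k\big(2^{-4k}b_{1-k}(w)+R_{1-k}(w)\big).
\end{equation}
The set $F$ is empty unless $w$ belongs to
$$
W=\big\{w\in B(z,1+2^{-k}):\ \theta_{1-k}(w)\geq(2k)^{-2}\big\}.
$$
The lower bound on the density gives $\int_Wb_{1-k}\di\mu\leq4k^22^{k-1}R_0(z)$. Since $k\geq3$, we have $B_{2-k}(w)\subseteq B_1(z)$ for $w\in W$, and equation~\eqref{eq:Rlocal} gives $4^k\int_WR_{1-k}\di\mu\leq C2^{-k}R_0(z)$. We integrate equations~\eqref{eq:change} and~\eqref{eq:rest} over $w\in W$ and use equation~\eqref{eq:average}:
$$
\int_{F_k}G\di\mu\leq C\int_{F_k}h_L^2\di\mu+CC_*k^42^{-k}R_0(z).
$$
Summing over $k$ and adding equation~\eqref{eq:long}, we arrive at
$$
T_\delta(B,L)\leq Ck_0\,E(B,L)+CC_*R_0(z)\sum_{k\geq k_0}k^42^{-k}.
$$
Choose $k_0$ so that $C\sum_{k\geq k_0}k^42^{-k}\leq1$, and then take $C_*\geq Ck_0$. This gives equation~\eqref{eq:induct}.\qed

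\section{Proof of Proposition~\ref{prop:decay} via Density Crossings}\label{sec:cross}

\subsection{Counting the Jumps of the Density}
We use the Hilbert space case of~\cite[Theorem~2.1]{ENV}, rescaled to radius $R$.

\begin{theorem}[Edelen, Naber and Valtorta]\label{thm:ENV}
Let $\nu$ be a finite Borel measure on $H$, concentrated on a subset $S$ of an open ball of radius $R$. Suppose that each $x\in S$ has a radius $0<r_x<R$ with
$$
\int_{r_x}^{2R}\Big(t^{-d-2}\inf_L\int_{B(x,t)}h_L^2\di\nu\Big)\frac{\di t}{t}\leq\tau.
$$
Then there is $S'\subseteq S$ such that $\sum_{x\in S'}r_x^d\lesssim R^d$ and $\nu\big(H\setminus\bigcup_{x\in S'}B(x,r_x)\big)\lesssim\tau R^d$.
\end{theorem}

In particular, if also $\nu(B(x,r_x))\leq\tau r_x^d$ for all $x\in S$, then $\nu(H)\lesssim\tau R^d$.

Let $0<\varepsilon<16^{-d}$ and $\lambda>0$. Call an interval $[i,n]\subseteq\ZZ$, $i<n$, a \emph{crossing} at $x$ if $\theta_i(x)\geq\lambda$ and $\theta_n(x)\leq\varepsilon\lambda$. Let $N_\lambda(x)$ be the supremum of the number of pairwise disjoint crossings at $x$.

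\begin{lemma}\label{lem:cross}
If $\varepsilon=\varepsilon(d)$ is sufficiently small, then $\sum_{\lambda\in2^{\ZZ}}\lambda^{d+1}\int N_\lambda\di\mu\lesssim J+D$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and put $\tau=2^d\varepsilon\lambda$. It suffices to show that
\begin{equation}\label{eq:level}
\int N_\lambda\di\mu\lesssim\mu\{M\mu\geq2^{-d}\lambda\}+\frac1\tau\sum_j\int_{\{\theta_j>\tau\}}b_j\di\mu,
\end{equation}
since we can then multiply by $\lambda^{d+1}$ and sum. By monotone convergence, we may count only crossings inside a fixed bounded interval. By increasing $i$, we may also require that $\theta_{i+1}(x)<\lambda$. The ball of a crossing $[i,n]$ at $x$ is $B_i(x)$.

\medskip\noindent\emph{Step 1: selecting balls.}
We go through the indices $i$ in decreasing order. At stage $i$ we consider the crossings $[i,n]$, at all points, whose ball meets no previously selected ball of radius at most $2^n$. Among them we select a maximal family with disjoint balls. Each ball has mass at least $\lambda2^{id}$, so finitely many are selected in all. For a selected ball $Q$ put $r_Q=2^i$ and $t_Q=2^n$. Since $\lambda r_Q^d\leq\mu(Q)\leq\varepsilon\lambda t_Q^d$, we have $t_Q>16r_Q$.

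By maximality, the ball of any crossing $[i,n]$ at $x$ meets a selected ball $Q$ with $2^i\leq r_Q\leq2^n$, and then $x\in2Q$. Disjoint crossings give distinct balls $Q$. Since $\mu(2Q)<\lambda(2r_Q)^d$,
$$
\int N_\lambda\di\mu\leq2^d\,\Sigma,\qquad\text{where}\quad\Sigma=\lambda\sum_Qr_Q^d<\infty.
$$

\noindent\emph{Step 2: parents and children.}
If $Q$ meets a selected ball of larger radius, choose one of least such radius and call it the parent of $Q$. Its radius exceeds $t_Q$, by the selection rule. Otherwise call $Q$ a root. Distinct selected balls $Q_1$ and $Q_2$ that meet have different radii, say $r_{Q_2}<r_{Q_1}$, and then
\begin{equation}\label{eq:parent}
Q_2\text{ has a parent of radius at most }r_{Q_1}.
\end{equation}
Hence the roots are disjoint, and so are the children of any one ball. Since $M\mu\geq2^{-d}\lambda$ on every selected ball, the roots contribute at most $\mu\{M\mu\geq2^{-d}\lambda\}$ to $\Sigma$.

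\medskip\noindent\emph{Step 3: the mass of the children.}
Let $P=B(z,r)$ be selected, and let $F_P\subseteq B(z,2r)$ be the union of its children. If $x$ lies in a child $Q$, then $\Theta(x,t_Q/2)\leq\tau$. On the other hand, $P\subseteq B(x,4r)$, so $\Theta(x,4r)$ and $\Theta(x,8r)$ are at least $8^{-d}\lambda>\tau$. Let $r_x$ be the largest power of two not exceeding $8r$ with $\Theta(x,r_x)\leq\tau$. Then $t_Q/2\leq r_x\leq2r$. Put
$$
G_P(x)=\sum_{r_x<2^j\leq8r}b_j(x).
$$
Every index in this sum satisfies $\theta_j(x)>\tau$. Apply Theorem~\ref{thm:ENV}, with $R=4r$ and $C\tau$ in place of $\tau$, to the restriction of $\mu$ to $F_P\cap\{G_P\leq\tau\}$. It shows that this set has mass at most $C\tau r^d$, with $C$ independent of $\varepsilon$. By Chebyshev's inequality,
\begin{equation}\label{eq:children}
\lambda\sum_{Q\text{ child of }P}r_Q^d\leq\mu(F_P)\leq C\varepsilon\lambda r^d+\frac1\tau\int_{F_P}G_P\di\mu.
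\end{equation}
We fix $\varepsilon$ so that $C\varepsilon\leq1/2$.

\medskip\noindent\emph{Step 4: summation.}
A pair $(x,j)$ occurs in $G_P$ for at most one $P$. Indeed, suppose that $x$ lies in two children $Q_1$ and $Q_2$ with $r_{Q_2}<r_{Q_1}$. The scales $2^j$ used for the parent of $Q_2$ are at most $8r_{Q_1}$, by equation~\eqref{eq:parent}. Those used for the parent of $Q_1$ exceed $t_{Q_1}/2>8r_{Q_1}$. Summing equation~\eqref{eq:children} over $P$ and adding the roots thus gives
$$
\Sigma\leq\mu\{M\mu\geq2^{-d}\lambda\}+\frac\Sigma2+\frac1\tau\sum_j\int_{\{\theta_j>\tau\}}b_j\di\mu,
$$
and equation~\eqref{eq:level} follows.
\end{proof}

Put $K=2/\varepsilon$. We record the jumps of the density by
$$
u_{i,n}=\begin{cases}\max(\theta_i,\theta_n)^{d+1},&\text{if }\max(\theta_i,\theta_n)>K\min(\theta_i,\theta_n);\\0,&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{lem:jumps}
For all $k\geq1$ we have $\sum_i\int u_{i,i+k}\di\mu\lesssim k\,(J+D)$.
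\end{lemma}

\begin{proof}
Fix $x$. If $u_{i,i+k}(x)>0$, attach to $i$ the power of two $\lambda$ for which the larger of the two densities lies in $[\lambda,2\lambda)$. The smaller one is then less than $\varepsilon\lambda$. Consider the indices attached to one $\lambda$ in one residue class modulo $k+1$. Those with $\theta_i\geq\lambda$ give disjoint crossings $[i,i+k]$. If $i_1<\cdots<i_q$ are among the others, then
$$
[i_1+k,i_2],\ \ldots,\ [i_{q-1}+k,i_q],\ [i_q+k,j]
$$
are disjoint crossings for large $j$, because $\theta_j(x)\to0$ as $j\to\infty$. So at most $2(k+1)N_\lambda(x)$ indices are attached to $\lambda$, and Lemma~\ref{lem:cross} applies.
\end{proof}

\subsection{Thin Balls}
Let $q$ be a positive integer and $\kappa=2^{-q-2}$. Call $(x,n)$ \emph{thin} if some $(d-1)$-plane $L''$ through $x$ satisfies
$$
4^{-n}E(B_n(x),L'')<\tfrac12\kappa^2m_n(x).
$$
The following is a variant of the alternative in~\cite[Lemma~3.1]{AT}.

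\begin{lemma}\label{lem:thin}
If $q=q(d)$ is sufficiently large and $(x,n)$ is thin, then
$$
\theta_n(x)^{d+1}\lesssim u_{n,n+1}(x)+\frac1{m_{n+1}(x)}\int_{B_n(x)}u_{n-q,n}\di\mu.
$$
\end{lemma}

\begin{proof}
We may assume that $\theta_{n+1}(x)\leq K\theta_n(x)$, since otherwise the first term suffices. At least half of the mass of $B_n(x)$ lies within $\kappa2^n$ of $L''$. By partitioning its projection onto $L''$, we cut this part of the ball into $N\lesssim\kappa^{1-d}$ pieces of diameter at most $4\kappa2^n=2^{n-q}$. The pieces of mass at least $m_n(x)/(4N)$ have total mass at least $m_n(x)/4$. For $y$ in one of them,
$$
\theta_{n-q}(y)\geq c\,\kappa^{-1}\theta_n(x),\qquad\text{whereas}\qquad\theta_n(y)\leq2^d\theta_{n+1}(x)\leq2^dK\theta_n(x).
$$
Fix $q$ so that $c\,\kappa^{-1}>2^dK^2$. Then $u_{n-q,n}\geq\theta_n(x)^{d+1}$ on a subset of $B_n(x)$ of mass at least $m_n(x)/4\gtrsim m_{n+1}(x)$.
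\end{proof}

\subsection{Concluding the Proof of Proposition~\ref{prop:decay}}
Fix $\ell$ with $K2^{-\ell d}\leq\kappa^2/16$. Write $n=i+\ell$ and $\widehat\sigma_n(x)=\inf_L\sigma_n(x,L)$.

Suppose first that $(x,n)$ is not thin and $\theta_i(x)\leq K\theta_n(x)$, so that $m_i(x)\leq\kappa^2m_n(x)/16$. Given planes $L$ and $L'$, take $\alpha$ and $e$ from Lemma~\ref{lem:planes}. Let $L''$ be the $(d-1)$-plane through $x$ that is parallel to $L'$ and orthogonal to $e$. Then
$$
\alpha^2\dist^2(x+v,L'')=\alpha^2\langle v,e\rangle^2+\alpha^2\|\pi_{L'}v\|^2\leq2\|\pi_Lv\|^2+3\|\pi_{L'}v\|^2.
$$
Integrating over $B_n(x)$ gives $\frac12\kappa^2\alpha^2m_n(x)\leq2\sigma_n(x,L)+3\sigma_n(x,L')$. Therefore
$$
\sigma_i(x,L)\leq2\alpha^2m_i(x)+2\sigma_i(x,L')\leq\tfrac12\sigma_n(x,L)+(1+2\cdot4^\ell)\,\sigma_n(x,L').
$$
Thus $g_i(x)\lesssim\widehat\sigma_n(x)$ in this case.

In the other cases we use $g_i\gamma_i\leq m_i\gamma_i=\theta_i^{d+1}$. This equals $u_{i,n}$ if $\theta_i>K\theta_n$. If $(x,n)$ is thin, we use $\theta_i\leq2^{\ell d}\theta_n$ and Lemma~\ref{lem:thin}. Since also $\gamma_i\lesssim\gamma_n$, for almost every $x$ we have
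\begin{equation}\label{eq:pointwise}
g_i\gamma_i\lesssim\gamma_n\widehat\sigma_n+u_{i,n}+u_{n,n+1}+\frac1{m_{n+1}(x)}\int_{B_n(x)}u_{n-q,n}\di\mu.
\end{equation}
After integrating and summing over $i$, the last three terms give at most $C(J+D)$, by Lemma~\ref{lem:jumps} and equation~\eqref{eq:overlap}.

The first term is a centered least squares error, which we treat as in~\cite[Lemma~1.2]{Kol}. For $x\in B_n(z)$ and any plane $L$,
$$
\widehat\sigma_n(x)\leq2\cdot4^{-n}\big(E(B_{n+1}(z),L)+m_{n+1}(z)h_L^2(x)\big).
$$
Hence $\int_{B_n(z)}\widehat\sigma_n\di\mu\lesssim2^{2nd}\theta_{n+1}(z)b_{n+1}(z)$, and equations~\eqref{eq:average} and~\eqref{eq:weight} give
$$
\sum_n\int\gamma_n\widehat\sigma_n\di\mu\lesssim\sum_n\int\theta_{n+1}^db_{n+1}\di\mu\lesssim J.
$$
With equation~\eqref{eq:pointwise}, this proves the proposition for $k=0$.

For $k\geq1$ we separate the cases $\theta_{i+k}\leq K\theta_i$ and $\theta_{i+k}>K\theta_i$, using $2^{-id}g_i\leq\theta_i$ in the second:
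$$
g_i\gamma_{i+k}=2^{-kd}\,2^{-id}g_i\,\theta_{i+k}^d\leq2^{-kd}\big(K^dg_i\gamma_i+u_{i,i+k}\big).
$$
The case $k=0$ and Lemma~\ref{lem:jumps} complete the proof.\qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:examples}

In each example $\epsilon>0$ is small and $A_\mu\lesssim1$. Dividing by a constant gives $A_\mu\leq1$.

\subsection{Small Discs}
Let $d\geq2$, and let $e_1,\ldots,e_{d+1}$ be the standard basis of $\RR^{d+1}$. Let $\mu$ be $d$-dimensional Lebesgue measure on $d+1$ discs of radius $\epsilon$: a disc $\Delta_0\subseteq e_1^\perp$ centered at $0$, and discs $\Delta_k\subseteq e_{d+1}^\perp$ centered at $e_k$ for $1\leq k\leq d$. On the support, $\beta_2(x,t)=0$ for $t\leq1/2$. Moreover, $E(B,e_{d+1}^\perp)\lesssim\epsilon^{d+2}$ and $\mu(B)\lesssim\epsilon^d$ for all balls $B$. Hence
$$
J^{(a)}(\mu)\lesssim\epsilon^{ad+d+2}\quad(a\geq1),\qquad D\lesssim\epsilon^d.
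$$

Take $x_k\in\Delta_k$ for $0\leq k\leq d$ and $x_{d+1}\in\Delta_0$, with $|\langle x_{d+1}-x_0,e_{d+1}\rangle|\geq\epsilon$. Then $\pds_{x_0}(X)\geq\frac12-C\epsilon$ and $\diam(X)\approx1$. Thus $c_d^2(\mu)\gtrsim\epsilon^{d(d+2)}$.

Next take $x_0,\ldots,x_d\in\Delta_0$ spanning a $d$-dimensional volume at least $c\epsilon^d$, and $x_{d+1}\in\Delta_1$. Then $c_*^2(X)\gtrsim\epsilon^{2d-d(d+1)}$ on a set of measure at least $c\epsilon^{d(d+2)}$. Thus $c_*^2(\mu)\gtrsim\epsilon^{3d}$.

Comparing exponents proves~(i). The hypothesis of~(iii) gives $1\lesssim\Lambda\epsilon^2+\omega\epsilon^{-d(d+1)}$. Taking $\epsilon$ to be a small multiple of $\Lambda^{-1/2}$ proves~(iii) for $d\geq2$.

\subsection{A Short Transversal Segment}
Let $d=1$, and let $\mu$ be length measure on $(\{0\}\times[-\epsilon,\epsilon])\cup([1,2]\times\{0\})$. Triangles with two vertices on the short segment and one on the long segment have an almost right angle, so $c_1^2(\mu)\gtrsim\epsilon^2$.

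On the support, $\beta_2(x,t)=0$ for $t<1$. For $t\geq1$ the horizontal axis gives $\beta_2^2(x,t)\leq\epsilon^3/(t^2\mu(B(x,t)))$. Here $\mu(B(x,t))$ is at least $1$ for $x$ on the long segment and at least $\epsilon$ for $x$ on the short one. So $J^{(a)}(\mu)\lesssim J^{(0)}(\mu)\lesssim\epsilon^3$, which proves~(ii).

\subsection{The Logarithm}
Let $d=1$, and let $\mu$ be the sum of length measure on $\{0\}\times[-1,1]$ and the measure $\epsilon\,\xi\di\xi$ on the points $(\xi,0)$ with $\epsilon^{-1/2}\leq\xi\leq\epsilon^{-3/4}$. The same triangles as before give
$$
c_1^2(\mu)\gtrsim\int_{\epsilon^{-1/2}}^{\epsilon^{-3/4}}\frac{\epsilon\,\xi\di\xi}{\xi^2}\approx\epsilon\log(1/\epsilon).
$$
The horizontal part has mass at most $\epsilon^{-1/2}$, and $M\mu\lesssim\epsilon^{1/4}$ on it. Hence $D\lesssim1$.

For $x$ in the support, $\inf_LE(B(x,t),L)$ is at most $1$, and it vanishes unless $t\geq\epsilon^{-1/2}$ and $\|x\|\leq t$. For such $t$ we have $\mu(B(0,2t))\lesssim\epsilon\min(t,\epsilon^{-3/4})^2$. Therefore
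$$
J\lesssim\int_{\epsilon^{-1/2}}^\infty\frac{\mu(B(0,2t))^2}{t^4}\frac{\di t}{t}\lesssim\epsilon^2\log(1/\epsilon).
$$
Taking $\epsilon$ to be a small multiple of $1/\Lambda$ proves~(iii) for $d=1$.\qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:volume}}
Put $v_k=x_k-x_{p(k)}$ and $P=I-\pi_L$. The $v_k$ are obtained from the vectors $x_k-x_0$ by a triangular substitution with unit diagonal, so $\MM(X)=\|v_1\wedge\cdots\wedge v_{d+1}\|$. Since $P$ has rank $d$, we have $Pv_1\wedge\cdots\wedge Pv_{d+1}=0$. Telescoping gives
$$
v_1\wedge\cdots\wedge v_{d+1}=\sum_{k=1}^{d+1}Pv_1\wedge\cdots\wedge Pv_{k-1}\wedge\pi_Lv_k\wedge v_{k+1}\wedge\cdots\wedge v_{d+1}.
$$
Hadamard's inequality, applied to each term, proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:planes}}
Let $S=\pi_L(I-\pi_{L'})$ and $\alpha=\|S\|\leq1$. The operator $S$ vanishes on the vectors normal to $L'$. So $S^*S$ has a unit eigenvector $e$ parallel to $L'$ with eigenvalue $\alpha^2$, and
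$$
\alpha|\langle v,e\rangle|\leq\|Sv\|\leq\alpha\|v\|\quad\text{for all }v\in H.
$$
Both claims follow, since $\|\pi_Lv-Sv\|=\|\pi_L\pi_{L'}v\|\leq\|\pi_{L'}v\|$.\qed

\end{document}
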